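\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Cr}[Th]{Corollary}
\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\cj}[2]{{}^{#1}\!#2}
\newcommand{\Step}[1]{\smallskip\noindent\textbf{Step #1: }}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
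\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Realizability and tameness via localities]
{A short proof of the realizability and tameness theorem for fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broto, M{\o}ller, Oliver, and Ruiz proved that a saturated fusion system is
realizable, and in fact tame, as soon as some normal subsystem containing its
components is realizable. We give a short proof of their theorem, in the
precise form that does not assume the classification of finite simple groups.
No induction is needed. The realizing group is written down as a product of
two subgroups, and tameness follows from the naturality of this construction.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$. Conjugation in a finite group $G$ defines a category
$\cF_S(G)$ on the subgroups of $S\in\Syl_p(G)$, and Puig's saturated fusion
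systems axiomatize such categories. A fusion system isomorphic to $\cF_S(G)$
is said to be \emph{realized} by $G$. Following Andersen, Oliver, and Ventura
\cite{AOV}, it is \emph{tamely realized} by $G$, and is called \emph{tame}, if
moreover the natural homomorphism
\[ \kappa_G\colon\Out(G)\longrightarrow\Out(\cL_S^c(G)) \]
has a homomorphic section, where $\cL_S^c(G)$ denotes the centric linking
system of $G$.

The \emph{components} of a finite group or of a saturated fusion system are
its subnormal quasisimple subgroups or subsystems, and $\Comp(-)$ denotes the
set of these. A quasisimple group is \emph{known} if its simple quotient is
alternating, of Lie type (the Tits group included), or sporadic. Our purpose
is to give a new proof of the main theorem of \cite{BMOR}.

\begin{Th}[{\cite[Theorem 5.4]{BMOR}}]\label{ThA}
Let $\cE\nsg\cF$ be saturated fusion systems with $\Comp(\cE)=\Comp(\cF)$.
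Suppose that $\cE$ is realized by a finite group $H$ with $O_{p'}(H)=1$ whose
components are known. Then $\cF$ is tamely realized by a finite group $G$ with
$O_{p'}(G)=1$ whose components are known.
\end{Th}

Neither the original proof nor ours uses the classification of finite simple
groups. If the classification is assumed, then since $H$ and $H/O_{p'}(H)$ have
the same fusion system, one gets Theorems A and C of \cite{BMOR}:

\begin{Cr}\label{CrB}
A saturated fusion system is realizable if its components all lie in one
realizable normal subsystem. Realizable fusion systems are tame.
\end{Cr}

The proof in \cite{BMOR} is by minimal counterexample. It first removes
$O_p(\cF)$, then removes the permutation action on the components, and finally
climbs a chain of subsystems of $p$-power index or index prime to $p$, as in
\cite{O-red}. The extension theorems of \cite{AOV} are applied at each stage.
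They require the group reached so far to have the same center as its fusion
system, and so the $Z^*$-theorem is needed at every prime. We replace these
stages by a single construction. In the following statement, $E(\cF)$ is the
product of the components of $\cF$.

\begin{Th}\label{ThC}
Let $\cD$ be a characteristic subsystem of a saturated fusion system $\cF$
which contains $E(\cF)$ and has the same Sylow group as $E(\cF)$. Suppose that
$\cD$ is tamely realized by a finite group $K$ with $O_{p'}(K)=1$ and
$Z(K)=Z(\cD)$. Then $\cF$ is tamely realized by a finite group $G$ such that
$K\nsg G$, $O_{p'}(G)=1$, and $\Comp(G)=\Comp(K)$.
\end{Th}

The idea is to run the Frattini argument backwards. If $T$ is the Sylow group
of $\cD$, then $G$ has to be $K\cdot N_G(T)$. Modulo a normal $p'$-subgroup, the
second factor is already visible in a locality for $\cF$, and tameness of $\cD$
is just what is needed to make it act on $K$. This factor carries $O_p(\cF)$,
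the permutations of the components, and their outer automorphisms, all at
once. The closest earlier result is \cite[Proposition 2.16]{AOV}, where a
section of $\kappa_K$ is used in the same way to extend $K$, starting from a
normal linking subsystem that is centric.

It then remains to find $\cD$. One cannot always take $E(\cF)$, since Ruiz
\cite{Ruiz} showed that a realizable system can have exotic components. As in
\cite{OR} and \cite[\S4]{BMOR}, we enlarge each component in a canonical way.
There, this rests on showing that certain subsystems are not realized by any
known simple group. Here it is enough to compare two groups of monomial
matrices (Lemma \ref{l:nested}).

Thus the $Z^*$-theorem, the reduction theorems of \cite{O-red}, the
Krull--Remak--Schmidt theorem for fusion systems, the normalizer of the set of
components, and the proofs of exoticity all drop out. Like \cite{BMOR}, we do
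quote the earlier case by case results on fusion systems of known simple groups
(Section \ref{s:simple}). The main tool that we add is the general theory of
localities, and in particular the correspondence of Chermak and Henke \cite{CH}
between normal subsystems and partial normal subgroups. That correspondence
holds for exotic and realizable systems alike, and is independent of the
classification. No lemma or theorem of \cite{BMOR} is assumed; the few short
arguments that we adapt from there are credited where they occur. The later
realizability criterion of Henke and Lynd \cite{HL} takes Corollary \ref{CrB}
as an input, and is not used either.

Section \ref{s:back} collects background on fusion systems and localities. In
Section \ref{s:aut}, tameness is expressed in terms of localities and products
are dealt with. Theorem \ref{ThC} is proved in Section \ref{s:ext}. We study
components in Section \ref{s:comp}, and prove Theorem \ref{ThA} in Section
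\ref{s:main}.

\smallskip
\noindent\textbf{Notation:}
All groups are finite, and $\cC$, $\cD$, $\cE$, $\cF$ denote saturated fusion
systems. If $\cF$ is a fusion system over $S$, we call $S$ its \emph{Sylow
group}, and write $\cF^c$ and $\cF^{cr}$ for the sets of centric and of centric
radical subgroups. Maps are written on the left, and $c_g(x)=\cj gx=gxg^{-1}$,
in localities as well as in groups. Other unexplained terms are as in
\cite{AKO}.

\section{Fusion systems and localities}\label{s:back}

In this section we state the general results to be used later.

\subsection{Normal subsystems and components}
Let $\cE\le\cF$ be saturated fusion systems over $T\le S$. Then $\cE$ is
\emph{weakly normal} in $\cF$ if $T$ is strongly closed,
$\Aut_\cF(T)\le\Aut(\cE)$ (invariance), and each $\cF$-morphism between
subgroups of $T$ is an $\cE$-morphism followed by an element of $\Aut_\cF(T)$
(the Frattini condition). It is \emph{normal} if also each element of
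$\Aut_\cE(T)$ extends to some $\alpha\in\Aut_\cF(TC_S(T))$ with
$[\alpha,C_S(T)]\le Z(T)$ (the extension condition). A normal subsystem
invariant under $\Aut(\cF)$ is \emph{characteristic}. Normal subgroups give
rise to normal subsystems \cite[Proposition I.6.2]{AKO}.

\begin{Prop}\label{p:normal}
Let $\cE\le\cF$ be saturated fusion systems over $T\le S$.
\begin{enuma}
\item If $\cE\nsg\cF$ and $P\in\cF^{cr}$, then $P\cap T\in\cE^{cr}$.
\item If $\cE\nsg\cF$, then each characteristic subsystem of $\cE$ is normal in
$\cF$.
\item If $\cE$ is weakly normal in $\cF$, then $O^{p'}(\cE)\nsg\cF$.
\item Strongly closed abelian subgroups are normal in $\cF$, and $Z(\cF)$
consists of the elements that are $\cF$-conjugate only to themselves.
\end{enuma}
\end{Prop}

\begin{proof}
See \cite[Lemma 1.20(d)]{AOV}, \cite[7.4]{A}, \cite[Theorem A]{Craven}, and
\cite[Corollary I.4.7(a) and Lemma I.4.2]{AKO}, respectively.
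\end{proof}

A nontrivial system $\cC$ is \emph{quasisimple} if $O^p(\cC)=\cC$ and
$\cC/Z(\cC)$ is simple. In that case $O_p(\cC/Z(\cC))=1$, and the Sylow group of
$\cC$ is nonabelian.

\begin{Prop}[Aschbacher]\label{p:comp}
Let $\cF$ be a saturated fusion system.
\begin{enuma}
\item The components of $\cF$ commute with each other and with $O_p(\cF)$.
Their central product $E(\cF)$, and the central product
$F^*(\cF)=E(\cF)O_p(\cF)$, are characteristic in $\cF$. In any central product,
the factors are normal.
\item If $\cE$ is subnormal in $\cF$ with Sylow group $T$, then each component
of $\cF$ is either a component of $\cE$ or contained in $C_\cF(T)$.
\item $\cF$ is constrained if and only if it has no components.
\item If $P$ is fully normalized in $\cF$, then $E(N_\cF(P))\le E(\cF)$.
\end{enuma}
\end{Prop}

\begin{proof}
See Theorems 6 and 7 and Chapters 2 and 9 in \cite{A}. Point (b) is stated
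explicitly in \cite[Lemma 7.15(b)]{CH}.
\end{proof}

By (b), a component whose Sylow group lies in that of a subnormal subsystem
$\cE$ is a component of $\cE$. For example, $\Comp(O^{p'}(\cF))=\Comp(\cF)$.

\begin{Lem}\label{l:modZ}
If $Z\le Z(\cF)$ and $\cC\in\Comp(\cF)$, then the image $\bar\cC$ of $\cC$ in
$\cF/Z$ is a component of $\cF/Z$, and $\bar\cC/Z(\bar\cC)\cong\cC/Z(\cC)$.
\end{Lem}

\begin{proof}
Being a quotient of $\cC$ by a central subgroup, $\bar\cC$ is quasisimple with
the same simple quotient. The image $\cE$ of $E(\cF)$ is a central product with
$\bar\cC$ as a factor. So $\bar\cC$ is a component of $\cE$, and hence of
$O^{p'}(\cE)$. Strong closure, invariance, and the Frattini condition pass
directly to the quotient, so $\cE$ is weakly normal in $\cF/Z$. Now apply
Proposition \ref{p:normal}(c).
\end{proof}

\subsection{Localities}
We refer to \cite{Ch1,Ch2} or \cite[\S2]{H2} for the basic theory. A
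\emph{partial group} is a set with an inversion and a product defined on
certain words, subject to the usual rules of associativity and cancellation. A
\emph{locality} $(\cL,\Delta,S)$ is a finite partial group $\cL$ with a maximal
$p$-subgroup $S$ and a nonempty set $\Delta$ of subgroups of $S$, closed under
overgroups and under conjugation into $S$, such that the product of
$(f_1,\dots,f_n)$ is defined exactly when there are $P_0,\dots,P_n\in\Delta$
with $\cj{f_i}{P_i}=P_{i-1}$ for all $i$. We then say that it is defined
\emph{via} $P_n$. For $P,Q\in\Delta$, put
$N_\cL(P,Q)=\{f\in\cL\mid\cj fP\le Q\}$. Each $N_\cL(P)=N_\cL(P,P)$ is a group,
and the conjugation maps generate a fusion system $\cF_S(\cL)$.

For example, if $S\in\Syl_p(G)$ and $\Delta\ne\varnothing$ is closed under
overgroups and $\cF_S(G)$-conjugacy, then
\[ G_\Delta=\{g\in G\mid\cj gP\le S\text{ for some }P\in\Delta\} \]
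is a locality, with the product of $G$ restricted to the words just described.

A locality is a \emph{linking locality} over $\cF$ if $\cF_S(\cL)=\cF$,
$\cF^{cr}\subseteq\Delta$, and each group $X=N_\cL(P)$ for $P\in\Delta$ has
\emph{characteristic $p$}; that is, $C_X(O_p(X))\le O_p(X)$.

\begin{Defi}
A set $\Delta$ of subgroups of the Sylow group of $\cF$ is \emph{admissible} if
it contains $\cF^{cr}$, is closed under overgroups, $\cF$-conjugacy, and
$\Aut(\cF)$, and $N_\cF(P)$ is constrained for each fully normalized
$P\in\Delta$.
\end{Defi}

The last condition says that the members of $\Delta$ are subcentric in the
sense of \cite{H1}. It holds automatically when $\Delta\subseteq\cF^c$.

\begin{Thm}\label{t:loc}
Let $\cF$ be a saturated fusion system over $S$, and let $\Delta$ be admissible.
\begin{enuma}
\item There is a linking locality $(\cL,\Delta,S)$ over $\cF$, unique up to an
isomorphism that is the identity on $S$.
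\item If $\cN$ is a partial normal subgroup of $\cL$, then $T=S\cap\cN$ is a
maximal $p$-subgroup of $\cN$, and $\cL=\cN\cdot N_\cL(T)$.
\item If $F^*(\cF)^{cr}\subseteq\Delta$, then $\cN\mapsto\cF_{S\cap\cN}(\cN)$ is
a bijection from the partial normal subgroups of $\cL$ to the normal subsystems
of $\cF$.
\end{enuma}
\end{Thm}

\begin{proof}
Point (a) is \cite[Theorem A]{H1}, based on \cite{Ch1,O-Ch,GlL}. For (b) see
\cite[\S3]{Ch2}, and for (c) see \cite[Theorem A]{CH}.
\end{proof}

\section{Automorphisms of localities and tameness}\label{s:aut}

We now explain how to read off $\kappa_G$ from a linking locality, and apply
this to direct products.

\subsection{Coverings}
Let $(\cL,\Delta,S)$ be a linking locality over $\cF$ with $\Delta$ admissible.
Let $\Aut(\cL)$ be the group of automorphisms of the partial group $\cL$ that
preserve $S$ and $\Delta$, and let $\Out(\cL)$ be its quotient by
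$\{c_f\mid f\in N_\cL(S)\}$. The groups $\Aut(-)$ and $\Out(-)$ of a linking
system are defined similarly, using the automorphisms of the category that
preserve inclusions and distinguished subgroups.

\begin{Prop}\label{p:aut}
In this situation, put $\Delta_0=\Delta\cap\cF^c$.
\begin{enuma}
\item The category $\cL_0$ with object set $\Delta_0$ and morphism sets
$N_\cL(P,Q)$ is a linking system, and the natural map $\Out(\cL)\to\Out(\cL_0)$
is an isomorphism.
\item Restriction from a centric linking system for $\cF$ to its full
subcategory on $\Delta_0$ induces an isomorphism of outer automorphism groups.
\item The kernel of $N_\cL(S)\to\Aut(\cL)$, $f\mapsto c_f$, is $Z(\cF)$.
\end{enuma}
\end{Prop}

\begin{proof}
See \cite[Theorems A.1 and A.2 and \S\S4--5]{H2}; for (b) and (c), see also
\cite[Lemmas 1.17 and 1.14(a)]{AOV}.
\end{proof}

\begin{Defi}
Let $G$ be a group with $S\in\Syl_p(G)$ such that $\Delta$ is closed under
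$\cF_S(G)$-conjugacy. A \emph{covering} is a homomorphism of partial groups
$\rho\colon G_\Delta\to\cL$ that is the identity on $S$ and maps $N_G(P,Q)$ onto
$N_\cL(P,Q)$ for all $P,Q\in\Delta$. An element $a\in N_{\Aut(G)}(S)$
\emph{covers} $\alpha\in\Aut(\cL)$ if $\rho\circ a=\alpha\circ\rho$.
\end{Defi}

Note that $g\in N_G(P,Q)$ and $\rho(g)$ induce the same map from $P$ to $Q$.

\begin{Lem}\label{l:cover}
Assume that $\cF=\cF_S(G)$.
\begin{enuma}
\item If $\Delta=\cF^c$, then there is a covering $G_\Delta\to\cL$ for which each
$a\in N_{\Aut(G)}(S)$ covers a unique $\bar a\in\Aut(\cL)$.
\item For any covering and any $P\in\Delta\cap\cF^c$, the kernel of
$N_G(P)\to N_\cL(P)$ is $O_{p'}(C_G(P))$.
\item Any covering determines an identification $\Out(\cL_S^c(G))=\Out(\cL)$,
under which $\kappa_G([a])=[\alpha]$ whenever $a$ covers $\alpha$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} This is the standard construction of the centric linking locality
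of $G$. The union of the groups $O_{p'}(C_G(P))$ for $P\in\cF^c$ is a partial
normal subgroup of $G_\Delta$, invariant under $N_{\Aut(G)}(S)$. The quotient is
a linking locality over $\cF$ \cite[\S6]{H1}, so we may take it to be $\cL$, and
the quotient map is a covering \cite[\S4]{Ch2}.

\textbf{(b)} The kernel lies in $C_G(P)=Z(P)\times O_{p'}(C_G(P))$ and meets $P$
trivially. It contains the second factor since $O_{p'}(N_\cL(P))=1$.

\textbf{(c)} By (b), the covering identifies the full subcategory of
$\cL_S^c(G)$ on $\Delta_0$ with $\cL_0$. Apply Proposition \ref{p:aut}(a,b).
\end{proof}

\subsection{Products and central extensions}
The proof of the next lemma follows those of \cite[Theorem 3.7]{AOV} and
\cite[Propositions 3.5(c) and 3.7]{BMOR}. It is shorter here because a product
of localities is again a locality.

\begin{Lem}\label{l:prod}
For $1\le i\le k$, let $\cD_i$ be tamely realized by $K_i$, and assume that
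$O^{p'}(\cD_i)$ is quasisimple. Assume also that $K_i=K_j$ whenever
$\cD_i\cong\cD_j$. Then $\cD=\prod_i\cD_i$ is tamely realized by $K=\prod_iK_i$.
\end{Lem}

\begin{proof}
Write $\cD_i=\cF_{T_i}(K_i)$ and $T=\prod T_i$. Choose a linking locality
$(\cN_i,\cD_i^c,T_i)$ covered by $K_i$ as in Lemma \ref{l:cover}(a), and a
section $s_i\colon\Out(\cN_i)\to\Out(K_i)$ of $\kappa_{K_i}$, making the same
choices for isomorphic factors. The $O^{p'}(\cD_i)$ are components of $\cD$, and
there are no others, since the Sylow group of another would lie in $Z(T)$. So
$\Aut(\cD)$ permutes the $T_i$, through the group $\Sigma$ of those permutations
$\sigma$ with $\cD_{\sigma(i)}\cong\cD_i$ for all $i$.

Let $\Gamma\subseteq\cD^c$ consist of the subgroups of $T$ that contain some
$\prod P_i$ with $P_i\in\cD_i^c$. This set is admissible, by the last remark and
Proposition \ref{p:normal}(a). With the coordinatewise product,
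$\cN=\prod\cN_i$ is a locality with object set $\Gamma$. The product of the
given coverings maps $N_K(P,Q)$ onto $N_\cN(P,Q)$, as one sees by projecting $P$
and $Q$ to each $T_i$. The centralizer of $\prod P_i$ in $\cN$ is $\prod Z(P_i)$.
Hence $\cN$ is a linking locality over $\cD$, covered by $K_\Gamma$.

Suppose that $\alpha\in\Aut(\cN)$ and $\alpha(T_i)=T_j$. By Alperin's fusion
theorem for linking systems \cite[Theorem 1.12]{AOV}, $\cN_i$ is generated by
the groups $N_{\cN_i}(P)$ with $P$ fully normalized, and hence by $T_i$ and the
$p'$-elements $x$ of these groups. For such an $x$ and each $l\ne j$, the
element $\alpha(x)$ centralizes $T_l$. Its $l$-th coordinate is thus a
$p'$-element of $Z(T_l)$, and is trivial. So $\alpha(\cN_i)\subseteq\cN_j$, with
equality by the same argument for $\alpha^{-1}$. It follows that
$\Out(\cN)=\bigl(\prod\Out(\cN_i)\bigr)\rtimes\Sigma$. By Lemma
\ref{l:cover}(c), the composite
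\[ \Bigl(\prod\Out(\cN_i)\Bigr)\rtimes\Sigma
\xrightarrow{\ (s_i)\rtimes\Id\ }
\Bigl(\prod\Out(K_i)\Bigr)\rtimes\Sigma\longrightarrow\Out(K) \]
is a section of $\kappa_K$.
\end{proof}

We also need the following special case of \cite[Proposition 2.18]{AOV}.

\begin{Prop}\label{p:central}
Suppose that $\cD/Z(\cD)$ has trivial center, and is tamely realized by a group
$\bar K$ with $O_{p'}(\bar K)=Z(\bar K)=1$. Then $\cD$ is tamely realized by a
group $K$ with $Z(K)=Z(\cD)$ and $K/Z(K)\cong\bar K$.
\end{Prop}

\section{Extensions of tame fusion systems}\label{s:ext}

This section contains the main construction. Nothing about simple groups is
used in it.

\begin{proof}[Proof of Theorem \ref{ThC}]
Let $T\le S$ be the Sylow groups of $\cD\le\cF$, and identify $\cD$ with
$\cF_T(K)$. We choose a locality $\cL$ in Step 1 and define $G$ in Step 2. In
Step 3 we show that $G$ covers $\cL$, and in Step 4 that $\kappa_G$ has a
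section.

\Step1 Put
\[ \Gamma=\cD^c\qquad\text{and}\qquad\Delta=\{P\le S\mid P\cap T\in\Gamma\}. \]
By the Frattini condition, $\cD^c$ and $E(\cF)^c$ both consist of those $P\le T$
such that $C_T(Q)\le Q$ for all $\cF$-conjugates $Q$ of $P$. So $\Delta$ is
closed under overgroups, $\cF$-conjugacy, and $\Aut(\cF)$, and it contains
$\cF^{cr}$ and $F^*(\cF)^{cr}$ by Proposition \ref{p:normal}(a). If $P\in\Delta$
is fully normalized, then by Proposition \ref{p:comp}(a,d), the Sylow group of a
component of $N_\cF(P)$ would lie in the abelian group $C_T(P\cap T)$. So
$N_\cF(P)$ has no components and is constrained. Thus $\Delta$ is admissible.

By Theorem \ref{t:loc}, there is a linking locality $(\cL,\Delta,S)$ over $\cF$,
and a unique partial normal subgroup $\cN$ with $S\cap\cN=T$ and
$\cF_T(\cN)=\cD$. Since $\cD$ is characteristic, uniqueness shows that $\cN$ is
invariant under $\Aut(\cL)$. A product defined via $P\in\Delta$ is also defined
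via $P\cap T\in\Gamma$, so $(\cN,\Gamma,T)$ is a locality (a kernel of $\cL$, in
the language of \cite{GH}). It is a linking locality over $\cD$, because normal
subgroups of groups of characteristic $p$ have characteristic $p$. Finally,
\[ M=N_\cL(T) \]
is a group of characteristic $p$, and $\cL=\cN M$. Since $M$ permutes $\Gamma$,
conjugation by $m\in M$ is defined on all of $\cN$. This gives a homomorphism
$m\mapsto c_m$ from $M$ to $\Aut(\cN)$.

\Step2 Fix a covering $K_\Gamma\to\cN$ as in Lemma \ref{l:cover}(a), written
$k\mapsto\bar k$, and a section $s\colon\Out(\cN)\to\Out(K)$ of $\kappa_K$. Put
\[ \Theta=O_{p'}(C_K(T))\qquad\text{and}\qquad
\fA=\{a\in N_{\Aut(K)}(T)\mid[a]\in\operatorname{Im}(s)\}. \]
We claim that
\begin{equation}\label{e:A}
\text{the map $\fA\to\Aut(\cN)$, $a\mapsto\bar a$, is onto, with kernel
$\{c_\theta\mid\theta\in\Theta\}$.}
\end{equation}
Indeed, $\fA$ maps onto $\Out(\cN)$, and its elements $c_x$ for $x\in N_K(T)$
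give all conjugations by elements of $N_\cN(T)$. If $\bar a=\Id$, then
$[a]=s([\bar a])=1$, so $a=c_x$ for some $x\in N_K(T)$. Then
$\bar x\in Z(\cD)=Z(K)$ by Proposition \ref{p:aut}(c), and so $x\in Z(K)\Theta$
by Lemma \ref{l:cover}(b). Conversely, $\bar\theta=1$ for $\theta\in\Theta$.
This proves \eqref{e:A}.

Now form the pullback
\[ \hM=\{(m,a)\in M\times\fA\mid c_m=\bar a\text{ in }\Aut(\cN)\}. \]
Let $u=(m,a)\in\hM$ act on $K$ as $a$, and write $\bar u=m$. By definition,
\begin{equation}\label{e:equiv}
\overline{\cj uk}=\bar u\,\bar k\,\bar u^{-1}
\qquad\text{for all $u\in\hM$ and $k\in K_\Gamma$.}
\end{equation}
Define $j\colon N_K(T)\to\hM$ by $j(x)=(\bar x,c_x)$. This homomorphism is
injective since $\Theta\cap Z(K)=1$. Also, $j(x)$ acts on $K$ as $c_x$, and
$j(\cj ux)=uj(x)u^{-1}$ by \eqref{e:equiv}. Hence the elements $x^{-1}j(x)$ form
a normal subgroup of $K\rtimes\hM$ that meets both factors trivially. Set
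\[ G=(K\rtimes\hM)\big/\{x^{-1}j(x)\mid x\in N_K(T)\}. \]
We regard $K$ and $\hM$ as subgroups of $G$, so that
\[ K\nsg G,\qquad G=K\hM,\qquad K\cap\hM=N_K(T),\qquad N_G(T)=\hM. \]
The two meanings of the bar agree on $N_K(T)$. By \eqref{e:A}, the map
$\hM\to M$ is onto with kernel $\Theta$, and hence
\begin{equation}\label{e:pre}
\text{the inverse image of $N_\cN(T)$ in $\hM$ is $N_K(T)$.}
\end{equation}
Choose a Sylow $p$-subgroup of $\hM$ that maps isomorphically onto
$S\in\Syl_p(M)$, and identify it with $S$. It contains $T$ since $T\nsg\hM$, and
it is a Sylow $p$-subgroup of $G$ since $|G:\hM|=|K:N_K(T)|$.

The normal subgroup $C_G(K)$ lies in $\hM$ and meets $\Theta$ trivially, so it is
isomorphic to a normal subgroup of $M$. It therefore has characteristic $p$, and
so has no components and no nontrivial normal $p'$-subgroups. But $O_{p'}(G)$
centralizes $K$, as does each component of $G$ not contained in $K$. So
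$O_{p'}(G)=1$ and $\Comp(G)=\Comp(K)$.

\Step3 Since $\cD=\cF_T(K)\nsg\cF_S(G)$, the set $\Delta$ is closed under
$\cF_S(G)$-conjugacy, and it contains $\cF_S(G)^{cr}$ by Proposition
\ref{p:normal}(a). For $k\in K$ and $u\in\hM$, we have $ku\in G_\Delta$ if and
only if $k\in K_\Gamma$. Define
\[ \rho\colon G_\Delta\longrightarrow\cL\qquad\text{by}\qquad
\rho(ku)=\bar k\,\bar u. \]
Any other factorization of $ku$ has the form $(kx)(x^{-1}u)$ with $x\in N_K(T)$,
so $\rho$ is well defined. It is the identity on $S$.

If $P\in\Gamma$ and $\cj gP\le T$, then $g$ and $\rho(g)$ induce the same map on
$P$, since this is true for elements of $K$ and of $\hM$. So $\rho$ sends words
whose product is defined to words whose product is defined. If the product of
$(k_1u_1,k_2u_2)$ is defined via $P\in\Gamma$, then by \eqref{e:equiv},
\[ \rho\bigl((k_1\cdot\cj{u_1}{k_2})(u_1u_2)\bigr)
=\bar k_1\,\bar u_1\,\bar k_2\,\bar u_1^{-1}\,\bar u_1\,\bar u_2
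=\rho(k_1u_1)\,\rho(k_2u_2), \]
where the product in the middle is defined via $P$. Longer products are
iterated binary ones, so $\rho$ is a homomorphism of partial groups. If
$\rho(ku)=1$, then $\bar u\in\cN$, so $u\in K$ by \eqref{e:pre}. Thus
$\rho^{-1}(1)\subseteq K$.

To see that $\rho$ is a covering, let $P,Q\in\Delta$ and $f\in\cL$ be such that
$\cj fP=Q$, and put $P_0=P\cap T$ and $Q_0=Q\cap T$. Write $f=nm$ with $n\in\cN$
and $m\in M$. Then $n=fm^{-1}$ conjugates $\cj m{P_0}$ to $Q_0$. Lift $n$ to
$k\in N_K(\cj m{P_0},Q_0)$ and $m$ to $u\in\hM$, and put $g=ku$. Then
$\rho(g)=f$ and $\cj g{P_0}=Q_0$. The subgroups $\cj gP$ and $Q$ of $N_G(Q_0)$
have the same image under the group homomorphism
$\rho\colon N_G(Q_0)\to N_\cL(Q_0)$. Its kernel $X$ lies in $K$, and so is a
$p'$-group by Lemma \ref{l:cover}(b) applied to $K$. By Sylow's theorem in $XQ$,
there is $x\in X$ with $\cj{xg}P=Q$, and $\rho(xg)=f$ as required.

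In particular, $\cF_S(G)$ and $\cF$ have the same morphisms between members of
$\Delta$. Since $\Delta$ contains the centric radical subgroups of both,
$\cF_S(G)=\cF$ by Alperin's fusion theorem.

\Step4 Form a second pullback
\[ \fB=\{(\alpha,b)\in\Aut(\cL)\times\fA\mid\alpha|_\cN=\bar b\}. \]
It maps onto $\Aut(\cL)$ by \eqref{e:A}. Let $(\alpha,b)\in\fB$ act on $K$ as
$b$, and on $\hM$ by
\[ (m,a)\longmapsto(\alpha(m),\,bab^{-1}). \]
These actions respect the map $j$ and the action of $\hM$ on $K$. So they define
a homomorphism $\Phi\colon\fB\to\Aut(G)$, and
$\rho\circ\Phi(\alpha,b)=\alpha\circ\rho$.

If $\alpha$ is conjugation by some $m\in N_\cL(S)$, then $(m,b)\in\hM$, and
$\Phi(\alpha,b)$ is conjugation by this element. Hence $\Phi$ induces a
homomorphism $\sigma\colon\Out(\cL)\to\Out(G)$. For any $(\alpha,b)\in\fB$, the
automorphism $\Phi(\alpha,b)$ preserves the inverse image $\Theta S$ of $S$ in
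$\hM$. After replacing $b$ by $c_\theta b$ for suitable $\theta\in\Theta$, it
preserves $S$, and hence covers $\alpha$. So
$\kappa_G(\sigma([\alpha]))=[\alpha]$ by Lemma \ref{l:cover}(c), and $\cF$ is
tamely realized by $G$.
\end{proof}

\section{Components of realizable fusion systems}\label{s:comp}

We now prepare for the choice of the subsystem $\cD$ to which Theorem
\ref{ThC} will be applied.

\subsection{Fusion systems of known simple groups}\label{s:simple}
We begin by stating what we need from the literature.

\begin{Thm}[{Oliver and Ruiz \cite[Theorem A]{OR}}]\label{t:OR}
Let $L$ be a known simple group, $T\in\Syl_p(L)$, and $\cE=\cF_T(L)$. Then one
of the following holds.
\begin{enuma}
\item $T\nsg\cE$.
\item $p=3$, $L\cong G_2(q)$ with $q\equiv\pm1\pmod9$, and $O^{3'}(\cE)$ is
realized by $\mathit{SL}_3^\pm(q)$.
\item $p\ge5$, $T$ is nonabelian, $L$ is a linear, unitary, symplectic, or
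orthogonal group over $\mathbb{F}_q$ with $q\not\equiv0,\pm1\pmod p$, and
$O^{p'}(\cE)$ is simple.
\item $O^{p'}(\cE)$ is simple and is realized by a known simple group.
\end{enuma}
\end{Thm}

It is also shown in \cite{OR} that $O^{p'}(\cE)$ is exotic in case (c). That is
the only part of their theorem which depends on the classification, and we do
not use it.

Call a fusion system \emph{classical} if it is isomorphic to a system $\cE$ as
in case (c). For $r\mid m\mid(p-1)$, let $G(m,r,n)$ be the group of monomial
$n\times n$ matrices over $\mathbb{Z}/p^\ell$ whose nonzero entries are $m$-th
roots of unity with product an $(m/r)$-th root of unity. It is normal in
$G(m,1,n)\cong C_m\wr\Sigma_n$. The usual description of the Sylow subgroups of
classical groups gives the following; see \cite[10-1 and 10-2]{GL} and
\cite[Table 4.2]{OR}.

\begin{Prop}\label{p:torus}
Let $\cE$ be a classical fusion system over $T$. Then $T$ has a unique
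elementary abelian subgroup of maximal rank. Its centralizer $A$ in $T$ is
$\cE$-centric and isomorphic to $(\mathbb{Z}/p^\ell)^n$ for some $\ell\ge1$ and
$n\ge p$. In a suitable basis, $\Aut_\cE(A)=G(m,r,n)$, where $m\ge3$ and
$r\in\{1,2\}$.
\end{Prop}

\begin{Thm}[\cite{AOV,BMO,O-spor}]\label{t:simple}
Let $\cE$ be the fusion system of a known simple group with nonabelian Sylow
$p$-subgroups. If $\cE$ is simple or classical, then it is tamely realized by a
known simple group.
\end{Thm}

\begin{proof}
See \cite[Theorems A, B, and D]{BMO} for the groups of Lie type,
\cite[Proposition 4.8]{AOV} for the alternating groups, and
\cite[Theorem A]{O-spor} for the sporadic groups. When $p=2$, one first replaces
$\mathit{SL}_3(2)$, $A_6$, and $A_7$ by $\mathit{PSL}_2(9)$, and $M_{11}$ by
$\mathit{PSU}_3(5)$, without changing the fusion system. When $p$ is odd, one
replaces $A_n$ by $A_{p\lfloor n/p\rfloor}$, whose fusion system is normal in
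$\cE$ and hence equal to it. (For $\mathit{Co}_1$, see also the comment after
Lemma \ref{l:rigid}.)
\end{proof}

\subsection{Comparing classical fusion systems}
A component does not determine the simple group from which it came. We show
that it nevertheless determines a smallest classical fusion system, if it comes
from one at all. The use of $\Aut_\cE(A)$ to study subsystems of index prime to
$p$ is taken from \cite{Ruiz} and \cite[\S3]{OR}, and the next lemma is a
standard argument.

\begin{Lem}\label{l:rigid}
Let $\cC$ be a saturated fusion system over $T$, and let $A\nsg T$ satisfy
$C_T(A)=A$. Assume that $O_{p'}(\Aut_\cC(A))$ fixes no nontrivial element of $A$.
Then each $\theta\in\Aut(\cC)$ with $\theta|_A=\Id$ lies in $\Inn(T)$.
\end{Lem}

\begin{proof}
The constrained system $N_\cC(A)$ has a model $X$, with $A\nsg X$, $C_X(A)=A$,
and $X/A\cong\Aut_\cC(A)$. By uniqueness of models \cite[Theorem III.5.10]{AKO},
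$\theta$ extends to an automorphism of $X$. This is the identity on $A$, and
hence on $X/A$. The assumption on fixed points gives $H^1(X/A;A)=0$, so it is
conjugation by an element of $A$.
\end{proof}

Two of the verifications in \cite{O-spor} were corrected in
\cite[Lemma 5.1]{BMOR}, with no change in the result. One concerns $\mathit{He}$
for $p=3$, whose fusion system is not simple and is not needed here. The other
concerns $\mathit{Co}_1$ for $p=5$, and the correction can be read off from
Lemma \ref{l:rigid}. In that case $T$ has a unique subgroup $A\cong C_5^3$, of
index $5$, and $\Aut_\cE(A)\cong C_4\times\Sigma_5$ contains the scalars and is
self-normalizing in $\mathit{GL}_3(5)$. By the extension axiom and the lemma,
$\Out(\cE)=1$. As $p$ is odd, the linking system has no outer automorphisms
either \cite{O-Ch,GlL}.

\begin{Lem}\label{l:nested}
If $\cE$ and $\cE'$ are classical fusion systems over the same group $T$, and
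$O^{p'}(\cE)=O^{p'}(\cE')$, then one of them contains the other.
\end{Lem}

\begin{proof}
Put $\cC=O^{p'}(\cE)$. The subgroup $A$ of Proposition \ref{p:torus} depends
only on $T$; we write it additively. Let $W=\Aut_\cE(A)$ be $G(m,r,n)$ in the
basis $(e_i)$, and let $W'=\Aut_{\cE'}(A)$ be $G(m',r',n)$ in the basis $(e_i')$.
Since $O^{p'}(W)\le\Aut_\cC(A)\le W$, and similarly for $W'$, we can set
\[ W_0=O^{p'}(W)=O^{p'}(\Aut_\cC(A))=O^{p'}(W'). \]
Let $D$ be the group of diagonal matrices in $W$ of determinant $1$. Since
$n\ge p\ge5$, the group $A_n$ is generated by $p$-elements and $[D,A_n]=D$. So
$W_0=D\rtimes A_n$, and $D=O_{p'}(W_0)$ has order $m^{n-1}$. The same holds in
the second basis, and hence $m=m'$.

The group $D$ acts on the summands $\langle e_i\rangle$ through characters that
are nontrivial and pairwise distinct modulo $p$. As $e_1'$ is a common
eigenvector for $D$, we get $e_1'=ce_i$ for some index $i$ and some unit $c$.
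The $W_0$-orbit of $e_1'$ is thus
\[ \{\zeta e_j'\mid\zeta^m=1,\ 1\le j\le n\}
=\{\zeta ce_j\mid\zeta^m=1,\ 1\le j\le n\}. \]
So the change of basis is a scalar times an element of $G(m,1,n)$, and
$W'=G(m,r',n)$ in the basis $(e_i)$ as well. Since $r,r'\in\{1,2\}$, we may
assume by symmetry that $W'\le W$.

Let $\beta\in\Aut_{\cE'}(T)$. Then $\beta|_A$ lies in $W$ and normalizes
$\Aut_T(A)$, so it extends to some $\gamma\in\Aut_\cE(T)$ by the extension
axiom. The automorphism $\gamma^{-1}\beta$ of $\cC$ is the identity on $A$, and
$D\nsg\Aut_\cC(A)$ fixes no nonzero element of $A$. Hence $\beta\in\Aut_\cE(T)$
by Lemma \ref{l:rigid}. By the Frattini condition, $\cE'$ is generated by $\cC$
and $\Aut_{\cE'}(T)$, and so $\cE'\le\cE$.
\end{proof}

\subsection{From components of fusion systems to components of groups}
In the next two proofs we use the fact that if $L$ is quasisimple with
$O_{p'}(L)=1$, and $T\in\Syl_p(L)$, then $Z(L)\le[T,T]$ by transfer.

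\begin{Lem}\label{l:quasi}
Let $L$ be a known quasisimple group with $O_{p'}(L)=1$, let $T\in\Syl_p(L)$,
and let $\cC$ be a component of $\cE=\cF_T(L)$. Then $\cC$ has Sylow group $T$,
and either
\begin{enumerate}[\rm(i)]
\item $\cC/Z(\cC)$ is realized by a known simple group; or
\item $\cE$ is classical and $\cC=O^{p'}(\cE)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $V$ be the Sylow group of $\cC$, and use bars for images modulo $Z(L)$.
Since $Z(L)$ lies in the Frattini subgroup of $T$, the equality $V=T$ will
follow from $\bar V=\bar T$. By Lemma \ref{l:modZ}, $\bar\cC$ is a component of
$\bar\cE=\cF_{\bar T}(\bar L)$, hence of $O^{p'}(\bar\cE)$, and it has the same
simple quotient as $\cC$.

Apply Theorem \ref{t:OR} to $\bar L$. Case (a) is excluded by Proposition
\ref{p:comp}(c). In cases (c) and (d) we get $\bar\cC=O^{p'}(\bar\cE)$, and so
$\bar V=\bar T$. Case (d) gives (i). In case (c), the Schur multiplier of
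$\bar L$ has order prime to $p$ \cite[\S6.1]{GLS}, so $Z(L)=1$ and (ii) holds.
In case (b), $\bar\cC$ is a component of the fusion system of
$\mathit{SL}_3^\pm(q)$, whose simple quotient falls under neither (b) nor (c).
The argument just given, applied to that group, shows that $\bar V=\bar T$ and
that (i) holds.
\end{proof}

The use of the Schreier property in the next proof comes from
\cite[Lemma 4.7 and Proposition 4.9]{BMOR}.

\begin{Lem}\label{l:locate}
Let $H$ be a group with $O_{p'}(H)=1$ whose components are known, and let
$R\in\Syl_p(H)$. Then each component $\cC$ of $\cF_R(H)$ is a component of
$\cF_{R\cap L}(L)$ for some $L\in\Comp(H)$.
\end{Lem}

\begin{proof}
Put $U=R\cap F^*(H)$ and $X=C_H(U)$. We first check that $X$ is $p$-solvable.
For each $L\in\Comp(H)$ we have $U\cap L\nleq Z(L)$, so $X$ normalizes $L$, and
$\Out(L)$ is solvable since $L$ is known \cite[Theorem 7.1.1]{GLS}. The kernel
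of $X\to\prod_L\Out(L)$ induces inner automorphisms on $F^*(H)=O_p(H)E(H)$, and
so is contained in $F^*(H)$. It thus lies in $C_{F^*(H)}(U)$, which is the
direct product of $Z(U)$ and a $p'$-group. This proves that $X$ is $p$-solvable.

Let $V$ be the Sylow group of $\cC$. Suppose that $\cC$ is not a component of
$\cF_U(F^*(H))$. By Proposition \ref{p:comp}(b), $V\le X$, and all morphisms in
$\cC$ are induced by $X$. Let $Y$ be the smallest term in a chief series of $X$
such that $V\cap Y\nleq Z(\cC)$. The image of $V\cap Y$ in $V/Z(\cC)$ is
nontrivial, abelian, and strongly closed in $\cC/Z(\cC)$. By Proposition
\ref{p:normal}(d), this contradicts $O_p(\cC/Z(\cC))=1$.

So $V\le U$. Now $V$ is nonabelian and centralizes $O_p(H)$, and hence
$[V,R\cap L]\ne1$ for some $L\in\Comp(H)$. Apply Proposition \ref{p:comp}(b)
once more.
\end{proof}

\section{Realizability and tameness}\label{s:main}

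We can now put the pieces together. The passage from $\cC_i$ to $\cC_i^*$ below,
and the check that their product is normal, are modeled on
\cite[Proposition 4.12]{BMOR}.

\begin{proof}[Proof of Theorem \ref{ThA}]
Write $\cE=\cF_R(H)$, and let $\cC_1,\dots,\cC_k$ be the components of $\cF$,
which are also those of $\cE$. Thus $E(\cE)=E(\cF)$. We define $\cD$ in Step 1,
and verify the hypotheses of Theorem \ref{ThC} in Steps 2 and 3.

\Step1 By Lemmas \ref{l:locate} and \ref{l:quasi}, there are $L_i\in\Comp(H)$
such that $\cC_i$ has Sylow group $T_i=R\cap L_i$ and is a component of
$\cE_i=\cF_{T_i}(L_i)$. The $L_i$ are distinct, since the $T_i$ are nonabelian
and commute with each other. They are precisely the components of $H$ whose
fusion systems have a component. So $J=L_1\cdots L_k$ is normal in $H$, with
Sylow $p$-subgroup $T=T_1\cdots T_k$.

If $\cC_i/Z(\cC_i)$ is realized by a known simple group, put $\cC_i^*=\cC_i$.
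Otherwise, consider all classical fusion systems $\cE'$ over $T_i$ with
$O^{p'}(\cE')=\cC_i$. They include $\cE_i$ by Lemma \ref{l:quasi}, and are
totally ordered by Lemma \ref{l:nested}; let $\cC_i^*$ be the smallest. In both
cases $\cC_i\le\cC_i^*\le\cE_i$. The definition of $\cC_i^*$ refers only to
$\cC_i$, so every isomorphism from $\cC_i$ to $\cC_j$ carries $\cC_i^*$ to
$\cC_j^*$.

The kernel $Y$ of the multiplication map $\prod L_i\to J$ lies in $\prod Z(L_i)$,
and $Z(L_i)$ is central in $\cC_i$ and in $\cC_i^*$ by Proposition
\ref{p:normal}(d). We thus have saturated fusion systems over $T$
\[ E(\cF)=\Bigl(\prod\cC_i\Bigr)\big/Y\ \le\
\cD:=\Bigl(\prod\cC_i^*\Bigr)\big/Y\ \le\
\Bigl(\prod\cE_i\Bigr)\big/Y=\cF_T(J). \]

\Step2 Each automorphism of $E(\cF)$ permutes the $\cC_i$, hence permutes the
$\cC_i^*$, and so preserves $\cD$. Since $E(\cF)$ is characteristic in $\cE$ and
in $\cF$, it follows that $\cD$ is invariant under $\Aut_\cE(T)$, $\Aut(\cE)$,
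and $\Aut(\cF)$. The pair $\cD\le\cE$ inherits the Frattini condition from
$E(\cF)\nsg\cE$, and the extension condition from $\cF_T(J)\nsg\cE$. So $\cD$ is
characteristic in $\cE$. By Proposition \ref{p:normal}(b) it is normal, and
hence characteristic, in $\cF$.

\Step3 Put $\cD_i=\cC_i^*/Z(\cC_i^*)$. In both cases of the definition,
$O^{p'}(\cD_i)=\cC_i/Z(\cC_i)$ is simple with nonabelian Sylow group, so
$Z(\cD_i)=1$. Therefore $\cD/Z(\cD)\cong\prod\cD_i$, and this system has trivial
center. Each $\cD_i$ is simple or classical, and is realized by a known simple
group. By Theorem \ref{t:simple}, it is tamely realized by a known simple group
$K_i$, and we choose $K_i=K_j$ whenever $\cD_i\cong\cD_j$.

By Lemma \ref{l:prod} and Proposition \ref{p:central}, $\cD$ is tamely realized
by a group $K$ with $Z(K)=Z(\cD)$ and $K/Z(K)\cong\prod K_i$ (so $K=1$ if $k=0$).
In particular, $O_{p'}(K)=1$ and the components of $K$ are known. Theorem
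\ref{ThC} now provides the required group $G$.
\end{proof}

\end{document}
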